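\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gldim}{gldim}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\II}{\mathbb{I}}

\begin{document}

\title[Rigidity of two-generated regular algebras]
{Rigidity of two-generated regular algebras\\
with respect to semisimple Hopf actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a noetherian Artin-Schelter regular domain with two
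homogeneous generators and global dimension at least three. We prove
that the fixed subring of every nontrivial homogeneous action of a
semisimple Hopf algebra on $A$ has infinite global dimension. The case
of graded noetherian down-up algebras settles a conjecture of Chen,
Kirkman and Zhang. Examples show that the conclusion fails in dimension
two, for three generators, and for non-semisimple Hopf algebras.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{sec0}

We work over an algebraically closed field $\Bbbk$ of arbitrary
characteristic. The earlier results on fixed subrings that we recall
were obtained in characteristic zero.

By the Shephard-Todd-Chevalley theorem, a polynomial ring is isomorphic
to its ring of invariants under any finite reflection group.
Noncommutative algebras can behave in the opposite way. Alev and Polo
\cite{AP} showed that neither a Weyl algebra nor the enveloping algebra
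of a semisimple Lie algebra is isomorphic to its fixed subring under a
nontrivial finite group of automorphisms. Kirkman, Kuzmanovich and Zhang
\cite{KKZ1, KKZ2} studied this kind of rigidity for Artin-Schelter (AS)
regular algebras \cite{AS}, first for groups and then for Hopf algebras.
As in \cite[Remark 0.10]{KKZ2}, a connected graded algebra $A$ is called
{\it rigid with respect to semisimple Hopf algebra actions} if
$A^H\not\cong A$ whenever a semisimple Hopf algebra $H\neq\Bbbk$ acts on
$A$ homogeneously and inner faithfully. Such an action always satisfies
$A^H\neq A$, and we call any action with $A^H\neq A$ {\it nontrivial}.

A basic test case is the graded down-up algebra of Benkart and Roby
\cite{BeR},
$$\DD(\alpha,\beta)=\Bbbk\langle u,d\rangle/
(u^2d-\alpha udu-\beta du^2,\; ud^2-\alpha dud-\beta d^2u),
\qquad \beta\neq 0.$$
It is a noetherian AS regular domain of global dimension three
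\cite{KMP}. It belongs to the class of {\it cubic} AS regular algebras,
those of global dimension three with two generators of degree one. The
fixed subring of a nontrivial homogeneous action is known not to be AS
regular in the following cases.
\begin{enumerate}
\item[(a)]
A finite group acts on a cubic AS regular algebra
\cite[Proposition 6.4]{KKZ1}.
\item[(b)]
A finite group coacts on $\DD(\alpha,\beta)$. This is the main theorem
of Chen, Kirkman and Zhang \cite[Theorem 0.1]{CKZ}.
\item[(c)]
A finite group coacts on a cubic AS regular algebra. This is a recent
theorem of Buzaglo and Rogalski \cite[Theorem 5.11]{BuR}.
\end{enumerate}
In all three cases the Hopf algebra is commutative or cocommutative, and
the proofs of (b) and (c) go through a classification of the possible
group gradings. Chen, Kirkman and Zhang conjectured that
$\DD(\alpha,\beta)$ is rigid with respect to all semisimple Hopf algebra
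actions \cite[Conjecture 0.2]{CKZ}.

We prove this conjecture, and show that it depends neither on the
down-up relations nor on the dimension being exactly three.

\begin{theorem}
\label{thm0.1}
Let $A$ be a noetherian AS regular domain of global dimension at least
three that is generated by two homogeneous elements, of arbitrary
positive degrees. Let $H$ be a semisimple Hopf algebra acting on $A$
homogeneously and nontrivially. Then $A^H$ has infinite global
dimension. In particular, $A^H$ is not AS regular, and $A$ is rigid with
respect to semisimple Hopf algebra actions.
\end{theorem}

Cubic AS regular algebras are noetherian domains \cite{ATV1, ATV2}, so
the following consequence contains (a), (b) and (c).

\begin{corollary}
\label{cor0.2}
The fixed subring of a nontrivial homogeneous semisimple Hopf action on
a cubic AS regular algebra is never AS regular. In particular,
\cite[Conjecture 0.2]{CKZ} is true.
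\end{corollary}

Theorem \ref{thm0.1} is deduced from a statement that makes no
homological assumption on $A$.

\begin{theorem}
\label{thm0.3}
Let $A$ be a noetherian connected graded domain generated by two
homogeneous elements, and let $H$ be a semisimple Hopf algebra acting on
$A$ homogeneously and nontrivially. If $A$ is free as a left and as a
right $A^H$-module, then $\GKdim A\leq 2$. If in addition $A^H$ has
finite global dimension, then $\gldim A^H\leq 2$.
\end{theorem}

The proof uses no classification of algebras or of Hopf algebras. We
study two $A^H$-bimodules of covariants, attached to the space of
generators of $A$ and to its dual. They are noncommutative versions of
the modules of invariant vector fields and invariant $1$-forms of a
reflection group; compare Solomon \cite{So}. The second bimodule shows
that $A^H$ needs no more generators than $A$ does. Comparing the left
and right module structures of the first then forces the two generators
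of $A^H$ to satisfy relations of very low degree. When the action on the
generators is reducible, we rely on the fact that one-dimensional
representations give bimodules that are free of rank one on each side.
This idea comes from \cite[Theorem 0.3]{KKZ2} and \cite{KZ}. Most of the
work concerns the irreducible case.

Section \ref{sec1} contains the proofs. In Section \ref{sec2} we give
examples in every dimension and show that the hypotheses on the
dimension, the number of generators and semisimplicity cannot be
dropped. We do not address actions that fail to preserve the grading.
The following question, which Theorem \ref{thm0.1} answers affirmatively
for two generators, is also left open.

\begin{question}
\label{que0.4}
Let $A$ be a noetherian AS regular domain generated in degree one, with
$\dim A_1\geq 2$. If $A^H$ is AS regular for some nontrivial homogeneous
semisimple Hopf action, must $A$ have a quadratic relation?
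\end{question}

\section{Proof of Theorem \ref{thm0.1}}
\label{sec1}

For a connected graded algebra $A$ we write $A_+=\bigoplus_{n>0}A_n$ and
$\Bbbk=A/A_+$. The Hilbert series of a graded vector space $M$ is
$h_M(t)$. The only part of the definition of an AS regular algebra $A$
of dimension $d$ that we need is that $\gldim A=d<\infty$ and that, on
either side, $\Ext^i_A(\Bbbk,A)$ is zero for $i\neq d$ and
one-dimensional for $i=d$.

Throughout this section $A$ is a noetherian connected graded algebra,
$H$ is a semisimple (hence finite dimensional) Hopf algebra acting on
$A$ homogeneously, and $B=A^H$. Then $B$ is noetherian and $A$ is a
finitely generated $B$-module on each side
\cite[Corollary 4.3.5 and Theorem 4.4.2]{Mo}. Every $H$-isotypic
component of $A$, and in particular $B$, is a direct summand of $A$ as a
graded $B$-bimodule.

The first lemma is known in essence; see \cite[Lemma 1.10]{KKZ1} and
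\cite[Lemma 3.3]{KKZ2}. We include a proof of the form we need.

\begin{lemma}
\label{lem1.1}
If $A$ is AS regular and $\gldim B<\infty$, then $\gldim B=\gldim A$ and
$A$ is a free $B$-module on each side.
\end{lemma}

\begin{proof}
Put $d=\gldim A$ and $n=\gldim B$. By symmetry it suffices to treat left
modules. We have
$\RHom_B(\Bbbk,A)\cong\RHom_A(A\otimes^L_B\Bbbk,A)$, and
$\Tor^B_*(A,\Bbbk)$ is finite dimensional. Hence $\Ext^*_B(\Bbbk,A)$ is
finite dimensional, and so is its summand $\Ext^*_B(\Bbbk,B)$.

Let $X=\RHom_B(\Bbbk,B)$, and let $F$ be its lowest nonzero cohomology
module, say in degree $s\leq n$. Since $F$ contains a shift of $\Bbbk$
and $\Ext^n_{B^{op}}(-,B)$ is right exact, we have
$\Ext^n_{B^{op}}(F,B)\neq 0$. Therefore $\RHom_{B^{op}}(X,B)$ has nonzero
cohomology in degree $n-s$. This complex is isomorphic to $\Bbbk$, so
$s=n$. Thus $X$ has cohomology only in degree $n$.

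Now consider the complex $Y=\RHom_B(A,B)$ of left $A$-modules. Its
cohomology is bounded, and is bounded below in the internal grading. Up
to a shift of that grading,
$$X\cong\RHom_A(\Bbbk,Y)\cong\RHom_A(\Bbbk,A)\otimes^L_AY
\cong(\Bbbk\otimes_A^LY)[-d].$$
So the minimal free resolution of $Y$ is concentrated in cohomological
degree $n-d$. But $\Hom_B(A,B)\neq 0$, because $B$ is a summand of $A$.
Hence $n=d$ and $\Ext^i_B(A,B)=0$ for all $i>0$. As ${}_BA$ is finitely
generated of finite projective dimension, it is projective, and being
graded it is free.
\end{proof}

Next we identify the relations that will be forced on $B$. Suppose that
$B$ is minimally generated by two homogeneous elements $f$ and $g$ of
degrees $a\leq b$, and write $B=\Bbbk\langle f,g\rangle/J$. We consider
the following two conditions, which depend only on $a$, $b$ and
$h_B(t)$.
\begin{enumerate}
\item[(R1)] $J_n\neq 0$ for some $n\leq a+b$.
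\item[(R2)] (R1) fails, $b=2a$, and $\dim J_{4a}\geq 2$.
\end{enumerate}

\begin{lemma}
\label{lem1.2}
Suppose that $B$ is a domain with two minimal generators, satisfying
{\rm (R1)} or {\rm (R2)}. Then $\GKdim B\leq 2$. If $\gldim B<\infty$,
then $\gldim B=2$.
\end{lemma}

\begin{proof}
Assume (R1). If $a<b$, the only words of degree at most $a+b$ are $g$,
$fg$, $gf$ and powers of $f$, and there is no relation involving only
$g$ and powers of $f$. If $a=b$, there is a quadratic relation, and
since $\Bbbk$ is algebraically closed we may change $f$ and $g$ linearly
so that it has no $g^2$ term. In either case there is a nontrivial
homogeneous relation
$$\alpha gf+\beta fg+\gamma f^m=0, \qquad m\geq 2.$$
If $\alpha$ or $\beta$ were zero, cancelling $f$ would contradict the
minimality of the generators. So $B$ is a factor of an Ore extension
$R=\Bbbk[f][g;\sigma,\delta]$, which has global dimension two and basis
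$\{f^ig^j\}$. In particular, $B/fB$ is spanned by the initial subwords
of $ggg\cdots$.

Assume (R2). There are three words of degree $3a$ and five of degree
$4a$, so $\dim B_{3a}=3\geq\dim B_{4a}$. Since $B$ is a domain,
$B_{4a}=fB_{3a}$. Thus $gf^2$ and $g^2$ lie in $fB$. It follows by
induction on $j$ that $(gf)^jfB\subseteq fB$, and hence that $(gf)^jf$
and $(gf)^jg^2$ lie in $fB$. So $B/fB$ is spanned by the initial
subwords of $gfgf\cdots$.

In both cases the spanning words have distinct degrees, and
\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
(1-t^a)h_B(t)=h_{B/fB}(t).
\end{equation}
Hence $\dim B_n\leq n+1$ and $\GKdim B\leq 2$.

Now let $\gldim B<\infty$, so that $h_B(t)^{-1}$ is a polynomial. If one
of the spanning words vanishes in $B/fB$, so do all the longer ones.
Then $h_{B/fB}(t)$ is a polynomial that does not vanish at $t=1$, and
its degree is at least $b\geq a$ because $g\notin fB$. Such a polynomial
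does not divide $1-t^a$, contrary to \eqref{E1.2.1}. So none of the
words vanishes. In case (R1) this gives $h_B=h_R$, and $B=R$. In case
(R2) it gives
$$h_B(t)^{-1}=\frac{(1-t^a)(1-t^{3a})}{1+t^{2a}},$$
which is not a polynomial.
\end{proof}

Until the proofs of the theorems, we assume the following.

\begin{hypothesis}
\label{hyp1.3}
The algebra $A$ is a domain, and it is free as a left and as a right
$B$-module.
\end{hypothesis}

Let $U$ be a finite dimensional graded $H$-module. Then
$\Hom_{\Bbbk}(U,A)$ is an $A$-bimodule by multiplication of values, and
$\Hom_H(U,A)$ is a graded $B$-subbimodule of it.

\begin{lemma}
\label{lem1.4}
Retain the above notation.
\begin{enumerate}
\item[(1)]
Elements of $\Hom_H(U,A)$ that are left linearly independent over $B$
are left linearly independent over $A$. The same holds on the right.
\item[(2)]
On each side, $\Hom_H(U,A)$ is a graded free $B$-module of rank at most
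$\dim U$. A homogeneous left basis and a homogeneous right basis have
the same list of degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\phi_1,\dots,\phi_n\in\Hom_H(U,A)$ and let
$$Z=\Big\{(c_1,\dots,c_n)\in A^n \;\Big|\; \sum_i c_i\phi_i=0\Big\}.$$
This is a left $A$-submodule of $A^n$. It is $H$-stable, since for
$\eta\in H$ and $y\in U$,
$$\sum_i(\eta\cdot c_i)\phi_i(y)
=\sum\eta_1\cdot\Big(\sum_i c_i\,\phi_i(S(\eta_2)\cdot y)\Big).$$
Suppose that $Z\neq 0$. Some coordinate projection maps $Z$ onto a
nonzero $H$-stable left ideal $L$ of $A$. Choose $0\neq c\in L$. The
left $B$-modules $Ac$ and $A$ have the same finite rank, so $A/Ac$ is
torsion and $Ac\cap B\neq 0$. Thus $L^H\neq 0$. Since $H$ is semisimple,
$Z^H$ maps onto $L^H$. Hence $Z\cap B^n=Z^H\neq 0$, and the $\phi_i$ are
dependent over $B$. The right-hand version is proved in the same way,
using $c'(\eta\cdot c)=\sum\eta_2\cdot((S^{-1}(\eta_1)\cdot c')c)$.

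(2) If $U$ is simple, then $\Hom_H(U,A)\otimes U$ is isomorphic to the
$U$-isotypic component of $A$. So for every $U$ the module $\Hom_H(U,A)$
is graded projective, hence graded free, on each side. The bound on the
rank follows from (1), because $A$ is an Ore domain. On either side the
degrees of a basis are read off from $h_{\Hom_H(U,A)}(t)/h_B(t)$.
\end{proof}

Choose a graded $H$-stable complement $V$ of $A_+^2$ in $A_+$, with
homogeneous basis $x_1,\dots,x_r$. Thus $A_+=AV=VA$, and $r$ is the
minimal number of homogeneous generators of $A$. Let $W$ be the dual
space of $V$, with dual basis $w_1,\dots,w_r$, with
$\deg w_i=-\deg x_i$, and with $H$-action
$(\eta\cdot w)(x)=w(S^{-1}(\eta)\cdot x)$. Then
$\sum_iw_i\otimes x_i\in W\otimes V$ is invariant, and the evaluation
map $V\otimes W\to\Bbbk$ is $H$-linear. Put
$$P=\Hom_H(V,A)\quad\text{and}\quad Q=\Hom_H(W,A).$$
We write $p\in P$ as the {\it column} with entries $p_i=p(x_i)$, and
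$q\in Q$ as the {\it row} with entries $q_i=q(w_i)$. The inclusion
$V\to A$ is the column
$$v=(x_1,\dots,x_r)^T\in P_0.$$
Juxtaposition denotes matrix multiplication, with elements of $A$ acting
entrywise. Thus $qp\in A$ and $pq\in M_r(A)$. If $V$ is simple, then all
$x_i$ have the same degree, and for $p\in P_m$ and $q\in Q_n$ the matrix
$pq$ has entries in $A_{m+n}$.

\begin{lemma}
\label{lem1.5}
Retain the above notation.
\begin{enumerate}
\item[(1)]
$Q_nP_m\subseteq B_{m+n}$ for all $m$ and $n$.
\item[(2)]
The left $B$-linear map $\pi\colon Q\to B_+$, $q\mapsto qv$, is
surjective. Consequently $B$ is generated by at most $r$ homogeneous
elements.
\item[(3)]
If $V$ is simple, there are scalars $\theta_{ij}$ such that the map
$$\tau\colon M_r(A)\to A,\qquad
\tau(\xi)=\sum_{i,j}\theta_{ij}\xi_{ij},$$
satisfies $\tau(vQ_n)=B_n$ for all $n>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $qp$ is the image of $\sum_iw_i\otimes x_i$ under an
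$H$-linear map.

(2) The map $q\mapsto\sum_iq_i\otimes x_i$ identifies $Q$ with
$(A\otimes V)^H$. Multiplication $A\otimes V\to A_+$ is $H$-linear and
surjective, so it remains surjective on invariants. By Lemma
\ref{lem1.4}(2), the left ideal $B_+$ is generated by at most $r$
homogeneous elements, and these generate $B$ as an algebra.

(3) The evaluation map $V\otimes W\to\Bbbk$ splits, so $V\otimes W$
contains a nonzero invariant $\sum\theta_{ij}x_i\otimes w_j$. As $V$ and
$W$ are simple, this tensor is nondegenerate by Schur's lemma. Hence
$q\mapsto\sum\theta_{ij}x_i\otimes q_j$ identifies $Q$ with
$(V\otimes A)^H$. Now argue as in (2) with the multiplication
$V\otimes A\to A_+$.
\end{proof}

We now take $r=2$, and suppose that $B$ needs two generators. By Lemmas
\ref{lem1.4}(2) and \ref{lem1.5}(2), $Q$ has rank two, and $\pi$ sends
any homogeneous left basis of $Q$ to a minimal generating set of $B$.

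\begin{proposition}
\label{pro1.6}
Suppose that $r=2$, that $B\neq A$, and that $B$ needs two generators.
If $V$ is not a simple $H$-module, then {\rm (R1)} holds.
\end{proposition}

\begin{proof}
We may assume that $\Bbbk x_1$ and $\Bbbk x_2$ are $H$-submodules of
$V$, and that $x_1\notin B$. For a one-dimensional $H$-module $U$,
identify $\Hom_H(U,A)$ with the $U$-isotypic component of $A$. If this
component is nonzero, then by Lemma \ref{lem1.4}(2) it equals $mB=Bm$,
where $m$ is a nonzero homogeneous element in it of least degree.

Take $U=\Bbbk x_1$. This module is nontrivial, so $m\in A_+$. Since
$x_1\in mB$ and $x_1\notin A_+^2$, the element $x_1$ is a scalar
multiple of $m$. Hence $x_1B=Bx_1$.

Next, $Q$ is the direct sum of the components for $U=\Bbbk w_1$ and
$U=\Bbbk w_2$. Write these as $m_iB=Bm_i$ for $i=1,2$. Then $z_1=m_1x_1$
and $z_2=m_2x_2$ minimally generate $B$, and $z_1B=Bz_1$. So
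$z_2z_1\in z_1B$, which is a nontrivial relation of degree
$\deg z_1+\deg z_2=a+b$.
\end{proof}

We will treat the irreducible case by contradiction, using the following
assumptions.

\begin{hypothesis}
\label{hyp1.7}
The $H$-module $V$ is simple of dimension two, $B$ needs two generators,
and neither (R1) nor (R2) holds.
\end{hypothesis}

Under this hypothesis, choose a homogeneous left basis $u,u'$ of $Q$, of
degrees $a\leq b$, and put $f=uv$ and $g=u'v$. Let $K=\ker\pi$. If
$T=\Bbbk\langle f,g\rangle$ is the free algebra, then
$Q\cong T_+/JT_+$ and $K\cong J/JT_+$. Therefore
\begin{equation}
\label{E1.7.1}\tag{E1.7.1}
K_n=0\ \text{ for } n\leq a+b,\qquad\text{and}\qquad
\dim K_{4a}\leq 1\ \text{ if } b=2a.
\end{equation}
Since $V$ is simple and is the whole component of $A$ of least positive
degree, we also have
\begin{equation}
\label{E1.7.2}\tag{E1.7.2}
P_0=\Bbbk v,\qquad\text{and}\qquad P_n=0\ \text{ for } n<0.
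\end{equation}
Let $\II$ be the $2\times2$ identity matrix. Let $E\subseteq M_2(A)$ be
the span of the matrices $c\II$ and $pq$, for $c\in B$, $p\in P$ and
$q\in Q$. We grade $E$ by the degree of the entries.

\begin{lemma}
\label{lem1.8}
Assume Hypothesis \ref{hyp1.7}. Let $\xi\in E_n$ satisfy $\xi v=0$.
\begin{enumerate}
\item[(1)]
$u\xi\in K_{a+n}$ and $u'\xi\in K_{b+n}$. If both are zero, then
$\xi=0$.
\item[(2)]
If $n\leq b$, then $u\xi=0$. If $n\leq a$, then $\xi=0$.
\item[(3)]
If $c\II=vq$ for some $c\in B$ and $q\in Q$, then $c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem1.5}(1), $QE\subseteq Q$. So $u\xi$ and $u'\xi$ lie
in $Q$, and $\pi$ kills them. By Lemma \ref{lem1.4}(1), the matrix with
rows $u$ and $u'$ is invertible over the quotient division ring of $A$.
This gives the second assertion.

(2) Combine (1) and \eqref{E1.7.1}.

(3) The $(1,2)$-entry gives $x_1q_2=0$, so $q_2=0$. The $(2,2)$-entry
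then gives $c=x_2q_2=0$.
\end{proof}

\begin{lemma}
\label{lem1.9}
Assume Hypothesis \ref{hyp1.7}. Then $a<b$, and $v,fv$ is a basis of $P$
as a right $B$-module.
\end{lemma}

\begin{proof}
Suppose that $cv=vc'$ with $c,c'\in B_a$. Choose $q\in Q_a$ with
$qv=c'$. The matrix $\xi=c\II-vq\in E_a$ satisfies $\xi v=0$. By Lemma
\ref{lem1.8}(2,3), $\xi=0$ and $c=0$. Thus $B_av\cap vB_a=0$, and
$$\dim P_a\geq 2\dim B_a.$$
By \eqref{E1.7.2}, $v$ belongs to a homogeneous right basis of $P$. By
the inequality above and Lemma \ref{lem1.4}(2), this basis has exactly
one more element, of some degree $m>0$. Then
$\dim P_a=\dim B_a+\dim B_{a-m}$, and so
$\dim B_{a-m}\geq\dim B_a\geq 1$. Since $a$ is the least positive degree
in which $B$ is nonzero, we get $m=a$ and $\dim B_a=1$. Hence $a<b$.
Finally, $P_a$ is two-dimensional and $fv\notin vB_a$, so $fv$ can be
taken as the second basis element.
\end{proof}

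\begin{lemma}
\label{lem1.10}
Assume Hypothesis \ref{hyp1.7}. Then $b=2a$. Moreover, $u,uf$ is a left
basis of $Q$, and $u,fu$ is a right basis of $Q$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem1.5}(1), $ufv\in B_{2a}$. We claim that
$ufv\notin\Bbbk f^2$. Suppose instead that $ufv=\lambda f^2$. Then
$uf-\lambda fu\in K_{2a}=0$, so
\begin{equation}
\label{E1.10.1}\tag{E1.10.1}
uf=\lambda fu, \qquad \lambda\neq 0.
\end{equation}
By Lemma \ref{lem1.9}, $gv\in vB_b+fvB_{b-a}$ with $b-a>0$. As $\pi$ is
surjective, there are $q\in Q_b$ and $q'\in Q_{b-a}$ with
$gv=v(qv)+fv(q'v)$. Applying Lemma \ref{lem1.8}(2) to
$\xi=g\II-vq-fvq'\in E_b$ gives $u\xi=0$, that is,
\begin{equation}
\label{E1.10.2}\tag{E1.10.2}
ug=fq'',\qquad\text{where } q''=q+\lambda fq'\in Q.
\end{equation}
Since $B$ is an Ore domain, there are nonzero $s,s'\in B$ with $fs=gs'$.
By \eqref{E1.10.1} and \eqref{E1.10.2},
$$fq''s'=ugs'=ufs=\lambda fus,$$
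so $q''s'=\lambda us$. The lowest nonzero component of $Q$ is
$Q_a=\Bbbk u$, so $u$ belongs to a homogeneous right basis of $Q$. Let
$c\in B$ be the $u$-coordinate of $q''$ in that basis. Then
$cs'=\lambda s$, and hence $fcs'=\lambda gs'$. Thus $\lambda g=fc$. This
is impossible, as $g$ is a minimal generator, and the claim is proved.

Since $a<b$ and $B_{2a}\neq\Bbbk f^2$, we must have $b=2a$. As
$\pi(fu)=f^2$ and $\pi(uf)\notin\Bbbk f^2$, the elements $fu$ and $uf$
form a basis of the two-dimensional space $Q_{2a}$. By Lemma
\ref{lem1.4}(2), $Q$ has a basis in degrees $a$ and $2a$ on each side,
and the remaining assertions follow.
\end{proof}

\begin{proposition}
\label{pro1.11}
Suppose that $V$ is a simple $H$-module of dimension two and that $B$
needs two generators. Then {\rm (R1)} or {\rm (R2)} holds.
\end{proposition}

\begin{proof}
If not, Hypothesis \ref{hyp1.7} holds. By Lemmas \ref{lem1.9} and
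\ref{lem1.10},
$$b=2a,\qquad B_a=\Bbbk f,\qquad B_{2a}=\Bbbk f^2\oplus\Bbbk g,\qquad
Q_{2a}=\Bbbk uf\oplus\Bbbk fu,$$
and $\pi\colon Q_{2a}\to B_{2a}$ is bijective.

{\bf Step 1: A matrix identity.}
We have $P_{2a}=vB_{2a}\oplus\Bbbk fvf$ by Lemma \ref{lem1.9}. So for
each $z\in B_{2a}$ there are unique $q_z\in Q_{2a}$ and
$\kappa_z\in\Bbbk$, depending linearly on $z$, such that
$zv=v(q_zv)+\kappa_zfvf$. The matrix
$$\xi_z=z\II-vq_z-\kappa_zfvu\in E_{2a}$$
satisfies $\xi_zv=0$. By Lemma \ref{lem1.8}, $u\xi_z=0$ and
$u'\xi_z\in K_{4a}$. Now $\dim B_{2a}=2$, whereas $\dim K_{4a}\leq 1$ by
\eqref{E1.7.1}. Hence $u'\xi_z=0$ for some $z\neq 0$, and then $\xi_z=0$
by Lemma \ref{lem1.8}(1). Writing $q=q_z$ and $\kappa=\kappa_z$, we
obtain
\begin{equation}
\label{E1.11.1}\tag{E1.11.1}
z\II=vq+\kappa fvu.
\end{equation}
Here $\kappa\neq 0$ by Lemma \ref{lem1.8}(3).

{\bf Step 2: $z$ is a scalar multiple of $f^2$.}
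Let $N$ be the span of the matrices $pq'$ with $p\in P$ and $q'\in Q$.
It is a $B$-subbimodule of $M_2(A)$. By Lemmas \ref{lem1.9} and
\ref{lem1.4}(1), the columns $v$ and $fv$ are right linearly independent
over $A$, so
\begin{equation}
\label{E1.11.2}\tag{E1.11.2}
N=vQ\oplus fvQ\cong Q\oplus Q
\end{equation}
as right $B$-modules. By Lemma \ref{lem1.10}, $N$ is a free right
$B$-module with basis $vu$, $vfu$, $fvu$, $fvfu$. Since $\kappa\neq0$,
equation \eqref{E1.11.1} allows us to replace $fvu$ by $\II z$ in this
basis. The right module $\II B+N$ is therefore generated by the four
elements $\II$, $vu$, $vfu$, $fvfu$. It contains $N$, which has rank
four, so these four elements form a basis of it. Comparing the two bases
gives
$$\II B\cap N=\II zB.$$
As $N$ is closed under left multiplication by $B$, we have $fz\II\in N$.
Thus $fz\in zB$, which means that $fz=\mu zf$ for some $\mu\in\Bbbk$. If
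$z$ involved $g$, this would be a nontrivial relation of degree
$3a=a+b$. So, after rescaling, $z=f^2$.

{\bf Step 3: Determination of $q$.}
Multiplying \eqref{E1.11.1} by $v$ on the right gives
$f^2v=v(qv)+\kappa fvf$. Multiply \eqref{E1.11.1} by $f$, first on the
left and then on the right. This yields
$$\begin{aligned}
f^3\II&=fvq+\kappa f^2vu
=v\big(\kappa(qv)u\big)+fv\big(q+\kappa^2fu\big),\\
f^3\II&=v(qf)+fv(\kappa uf).
\end{aligned}$$
By \eqref{E1.11.2}, $q=\kappa uf-\kappa^2fu$. So \eqref{E1.11.1} reads
\begin{equation}
\label{E1.11.3}\tag{E1.11.3}
\kappa^2vfu=\kappa\,vuf+\kappa\,fvu-f^2\II.
\end{equation}

{\bf Step 4: The contradiction.}
Apply the map $\tau$ of Lemma \ref{lem1.5}(3). We have
$\tau(vu)\in B_a=\Bbbk f$ and $\tau(\II)\in\Bbbk$. Therefore
$$\tau(vuf)=\tau(vu)f,\qquad \tau(fvu)=f\tau(vu),\qquad
\tau(f^2\II)=\tau(\II)f^2$$
all lie in $\Bbbk f^2$. By \eqref{E1.11.3}, so does $\tau(vfu)$. Hence
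$$B_{2a}=\tau(vQ_{2a})=\Bbbk\,\tau(vuf)+\Bbbk\,\tau(vfu)
\subseteq\Bbbk f^2,$$
which contradicts $\dim B_{2a}=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Hypothesis \ref{hyp1.3} holds with $r\leq 2$. Since $A$ is a finitely
generated $B$-module, $\GKdim A=\GKdim B$. By Lemma \ref{lem1.5}(2), $B$
is generated by at most $r$ homogeneous elements. If one generator
suffices, then $B$ is $\Bbbk$ or a polynomial ring in one variable, and
both assertions are clear. Otherwise $r=2$, and Propositions
\ref{pro1.6} and \ref{pro1.11} show that (R1) or (R2) holds. Lemma
\ref{lem1.2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
Suppose that $\gldim A^H<\infty$. By Lemma \ref{lem1.1}, $A$ is free
over $A^H$ on each side, and $\gldim A^H=\gldim A\geq 3$. This
contradicts Theorem \ref{thm0.3}. Since $A$ has finite global dimension,
it follows that $A^H$ is not isomorphic to $A$, even as an ungraded
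algebra.
\end{proof}

\section{Examples}
\label{sec2}

We first list some algebras to which Theorem \ref{thm0.1} applies. The
domain hypothesis is automatic for noetherian AS regular algebras of
dimension three or four that are generated in degree one
\cite{ATV2, LPWZ}, and for Auslander regular algebras \cite{Le}.

\begin{example}
\label{ex2.1}
Each of the following algebras has a fixed subring of infinite global
dimension under every nontrivial homogeneous semisimple Hopf action.
\begin{enumerate}
\item[(1)]
The enveloping algebra of any positively graded Lie algebra of finite
dimension $d\geq3$ with two homogeneous generators. This is an iterated
Ore extension of $\Bbbk$, and a noetherian AS regular domain of
dimension $d$. For example, take the Lie algebra with basis
$x,y_1,\dots,y_{d-1}$, where $\deg x=1$ and $\deg y_i=i$, whose only
nonzero brackets are given by $[x,y_i]=y_{i+1}$ for $i<d-1$. For $d=3$
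its enveloping algebra is $\DD(2,-1)$.
\item[(2)]
The two-generated noetherian AS regular domains of dimension four found
by Lu, Palmieri, Wu and Zhang \cite{LPWZ}, and those of dimension five
classified by Zhou and Lu \cite{ZL}.
\end{enumerate}
\end{example}

The next example shows that Theorem \ref{thm0.1} is sharp in three
respects.

\begin{example}
\label{ex2.2}
In parts (1) and (2), let $H=(\Bbbk G)^*$ with $G$ cyclic of order two,
so that an $H$-action is a $G$-grading.
\begin{enumerate}
\item[(1)]
{\it Dimension two.} Grade $A=\Bbbk[x,y]$ so that $x$ is even and $y$ is
odd. Then $A^H=\Bbbk[x,y^2]\cong A$. So the bound $2$ in Theorem
\ref{thm0.3} is attained. Two-dimensional examples with regular fixed
subring, for Hopf algebras that are neither commutative nor
cocommutative, can be found in \cite{FKMW}.
\item[(2)]
{\it Three generators.} Given $d\geq 3$, let $C$ be a two-generated
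noetherian AS regular domain of dimension $d-1$, such as $\Bbbk[x,y]$ or
an algebra from Example \ref{ex2.1}(1). Then $A=C[z]$ is a noetherian AS
regular domain of dimension $d$ with three generators. If $C$ is even
and $z$ is odd, then $A^H=C[z^2]\cong A$.
\item[(3)]
{\it Non-semisimple Hopf algebras.} In characteristic zero, Crawford,
Gaddis and Won \cite[Theorem 1.3]{CGW} give inner faithful homogeneous
actions of Taft algebras on graded noetherian down-up algebras whose
fixed subrings are commutative polynomial rings. So a fixed subring can
be AS regular when $H$ is only assumed to be finite dimensional.
\end{enumerate}
\end{example}

\begin{thebibliography}{FKMW}

\bibitem[AP]{AP}
J. Alev and P. Polo,
A rigidity theorem for finite group actions on enveloping algebras of
semisimple Lie algebras, Adv. Math. {\bf 111} (1995), 208--226.

\bibitem[AS]{AS}
M. Artin and W. Schelter,
Graded algebras of global dimension 3,
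Adv. Math. {\bf 66} (1987), 171--216.

\bibitem[ATV1]{ATV1}
M. Artin, J. Tate and M. Van den Bergh,
Some algebras associated to automorphisms of elliptic curves,
The Grothendieck Festschrift, Vol. I, Birkh\"auser, Boston, 1990, 33--85.

\bibitem[ATV2]{ATV2}
M. Artin, J. Tate and M. Van den Bergh,
Modules over regular algebras of dimension 3,
Invent. Math. {\bf 106} (1991), 335--388.

\bibitem[BeR]{BeR}
G. Benkart and T. Roby,
Down-up algebras, J. Algebra {\bf 209} (1998), 305--344.

\bibitem[BuR]{BuR}
L. Buzaglo and D. Rogalski,
Dual reflection groups for three-dimensional Artin--Schelter regular
algebras, preprint (2026), arXiv:2609.31907.

\bibitem[CKZ]{CKZ}
J. Chen, E. Kirkman and J.J. Zhang,
Rigidity of down-up algebras with respect to finite group coactions,
J. Pure Appl. Algebra {\bf 221} (2017), 3089--3103.

\bibitem[CGW]{CGW}
S. Crawford, J. Gaddis and R. Won,
Actions of Taft algebras on noetherian down-up algebras,
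arXiv:2409.17890.

\bibitem[FKMW]{FKMW}
L. Ferraro, E. Kirkman, W.F. Moore and R. Won,
Three infinite families of reflection Hopf algebras, arXiv:1810.12935.

\bibitem[KKZ1]{KKZ1}
E. Kirkman, J. Kuzmanovich and J.J. Zhang,
Rigidity of graded regular algebras,
Trans. Amer. Math. Soc. {\bf 360} (2008), 6331--6369.

\bibitem[KKZ2]{KKZ2}
E. Kirkman, J. Kuzmanovich and J.J. Zhang,
Nakayama automorphism and rigidity of dual reflection group coactions,
J. Algebra {\bf 487} (2017), 60--92.

\bibitem[KMP]{KMP}
E. Kirkman, I.M. Musson and D.S. Passman,
Noetherian down-up algebras,
Proc. Amer. Math. Soc. {\bf 127} (1999), 3161--3167.

\bibitem[KZ]{KZ}
E. Kirkman and J.J. Zhang,
The Jacobian, reflection arrangement and discriminant for reflection
Hopf algebras, arXiv:1902.00421.

\bibitem[Le]{Le}
T. Levasseur,
Some properties of non-commutative regular graded rings,
Glasgow Math. J. {\bf 34} (1992), 277--300.

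\bibitem[LPWZ]{LPWZ}
D.-M. Lu, J.H. Palmieri, Q.-S. Wu and J.J. Zhang,
Regular algebras of dimension 4 and their $A_\infty$-Ext-algebras,
Duke Math. J. {\bf 137} (2007), 537--584.

\bibitem[Mo]{Mo}
S. Montgomery,
Hopf algebras and their actions on rings,
CBMS Regional Conference Series in Mathematics {\bf 82},
Amer. Math. Soc., Providence, RI, 1993.

\bibitem[So]{So}
L. Solomon,
Invariants of finite reflection groups,
Nagoya Math. J. {\bf 22} (1963), 57--64.

\bibitem[ZL]{ZL}
G.-S. Zhou and D.-M. Lu,
Artin-Schelter regular algebras of dimension five with two generators,
arXiv:1303.1335.

\end{thebibliography}

\end{document}
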